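\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\newtheorem{exam}[theorem]{Example}

\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\HH}{{\cal H}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fine}{\hfill\framebox(7,7){}\medskip}

\begin{document}

\title{Resolutions and Harder--Narasimhan polygons\\ of syzygy sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A vector bundle on $\PP^n$ is usually given by a free resolution, and it is
hard to tell from the resolution whether the bundle is stable. Ottaviani and
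Rubei \cite{OR} described the minimal free resolutions of the homogeneous
bundles on $\PP^2=\PP(V)$ and studied which of them give stable bundles. They
proved that the cokernel of the invariant map
$S^{p,q}V(-m)\to S^{p+m,q}V$ is stable. Rubei \cite{Ru} extended this to
$\PP^3$, and observed that her calculations of slopes seemed hard to carry
over to $\PP^n$. Most other results concern kernels or cokernels of a single
map between split bundles; see for instance \cite{Fl}, \cite{BoSp},
\cite{Br}, \cite{Co}.

Here we treat all the syzygies of an arbitrary resolution, with no group
action and no genericity assumption. We prove that {\it the
Boij--S\"oderberg decomposition of the Betti table bounds the
Harder--Narasimhan filtration of every syzygy sheaf}, and that the bound is
attained by a multiple of the table. The bound holds in every dimension, in
every characteristic and on every smooth projective variety.

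\begin{notat}\label{notaz}{\rm
Let $X$ be a smooth projective variety of dimension $n\geq1$ over an
algebraically closed field, with an ample line bundle $\OO(1)$. Degrees are
normalized so that $\deg\OO(1)=1$. A {\bf resolution} on $X$ is an exact
sequence
$$F:\quad 0\to F_l\to\cdots\to F_1\to F_0,\qquad
F_j=\oplus_e\,\OO(-e)^{\beta_{j,e}}.$$
It is {\bf minimal} if all the components $\OO(-e)\to\OO(-e)$ of its maps are
zero. Its {\bf table} is $\beta=(\beta_{j,e})$, and its {\bf syzygy sheaves}
are $E_i=Im(F_i\to F_{i-1})$, $i\geq1$.

A {\bf degree sequence} is a sequence of integers
$d=(d_r<d_{r+1}<\cdots<d_s)$ with $r\geq 0$. We set $d_j=-\infty$ for $j<r$
and $d_j=+\infty$ for $j>s$, and we order degree sequences termwise. We call
$d$ {\bf admissible} if $s-r\leq n+1$, with equality when $r>0$. The {\bf
pure table} $\pi(d)$ has the entry
$$\pi_j(d)=\prod_{r\leq k\leq s,\;k\neq j}|d_k-d_j|^{-1}$$
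in the place $(j,d_j)$ for $r\leq j\leq s$, and zero elsewhere. We say that
$d$ {\bf crosses} $i$ if $r<i\leq s$; in this case we define
$$\rho_i(d)=\sum_{j=i}^s(-1)^{j-i}\pi_j(d),\qquad
\mu_i(d)=-\frac1{\rho_i(d)}\sum_{j=i}^s(-1)^{j-i}\pi_j(d)\,d_j$$
($\rho_i(d)$ is positive, by Lemma \ref{numeri}).}
\end{notat}

By Boij--S\"oderberg theory (see \S2), the table of a minimal resolution can
be written in a unique way as
\begin{equation}\label{decomp}
\beta=\sum_\alpha c_\alpha\,\pi(d^\alpha),\qquad c_\alpha\in{\bf Q}_{>0},
\end{equation}
where the $d^\alpha$ form a chain of admissible degree sequences. Let $BS_i$
be the concave polygon that starts at the origin and has one edge of width
$c_\alpha\rho_i(d^\alpha)$ and slope $\mu_i(d^\alpha)$ for each $d^\alpha$
crossing $i$. We regard it as the graph of a function.

\begin{theorem}\label{main}
Let $F$ be a minimal resolution on $X$, with table $\beta$.

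i) For every $i\geq1$ the polygon $BS_i$ ends at $(\rk E_i,\deg E_i)$, and
$$\deg G\leq BS_i(\rk G)\qquad\mbox{for every subsheaf }G\subset E_i.$$
That is, the Harder--Narasimhan polygon of $E_i$ lies on or below $BS_i$.

ii) Suppose $\OO(1)$ is globally generated. Then a multiple of $\beta$ is the
table of a minimal resolution on $X$ for which the two polygons coincide for
all $i$.
\end{theorem}

On $\PP^n$ the theorem applies to the minimal free resolution of every
finitely generated graded module over the polynomial ring $S$ in $n+1$
variables. It also applies to every vector bundle $E$ without line bundle
summands: one joins the minimal resolution of $E$ to the dual of that of
$E^\vee$.

A resolution is {\it pure} if each $F_j$ has only one twist. For pure
resolutions we can also decide stability.

\begin{theorem}\label{pure}
i) Let $d_0<\cdots<d_{n+1}$. All the syzygy bundles of an exact sequence
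\begin{equation}\label{pura}
0\to\OO(-d_{n+1})^{\beta_{n+1}}\to\cdots\to\OO(-d_1)^{\beta_1}\to
\OO(-d_0)^{\beta_0}\to0
\end{equation}
on $X$ are semistable (strongly semistable in positive characteristic).

ii) Let $X=\PP^n$, so that (\ref{pura}) is the resolution of an $S$-module $M$
of finite length, and let $2\leq i\leq n$. The nonzero saturated subsheaves of
$E_i$ of slope $\mu(E_i)$ are exactly the $i$-th syzygy bundles of the nonzero
graded submodules of $M$ having a pure resolution with the same degree
sequence. In particular $E_i$ is Gieseker semistable, and it is stable if and
only if $M$ itself is the only such submodule.
\end{theorem}

\begin{cor}\label{CM}
Let $M$ be a graded Cohen--Macaulay $S$-module of codimension $c\geq3$.

i) If the resolution of $M$ is pure, then $E_2,\dots,E_{c-1}$ are semistable.
If moreover the Betti numbers have no common factor, for instance if $M=S/I$,
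they are stable.

ii) If it is not pure, there is a Cohen--Macaulay module with proportional
table for which none of $E_2,\dots,E_{c-1}$ is semistable.
\end{cor}

Part {\it i} covers all the syzygies of the powers of the maximal ideal, of the
varieties of minimal degree and of the ideals of submaximal minors of generic
square or symmetric matrices. For the last two ideals the stability of $E_2$ is
due to Faenzi and Marchesi \cite{FM}. For $S/I$ of finite length with a pure
resolution, Marchesi and Prata \cite{MP}, extending \cite{JP}, proved in
characteristic zero that the $E_i$ are simple.

For homogeneous bundles we obtain the theorem of \cite{OR} quoted above in
all dimensions.

\begin{theorem}\label{homog}
On $\PP^n=\PP(V)$, $n\geq2$, in characteristic zero, the syzygy bundles
$E_2,\dots,E_n$ of the equivariant pure resolutions of Eisenbud, Fl\o ystad
and Weyman are stable. In particular, for every partition
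$(\lambda_1,\dots,\lambda_n)$ and every $m\geq1$, the cokernel of a nonzero
$SL(V)$-invariant map
$$S^{\lambda_1,\lambda_2,\dots,\lambda_n}V\otimes\OO(-m)\to
S^{\lambda_1+m,\lambda_2,\dots,\lambda_n}V\otimes\OO$$
is a stable bundle.
\end{theorem}

For the partition $(1)$ these are twists of the normal bundles of the Veronese
varieties, whose semistability was proved by Shang \cite{Sh}.

The closest earlier work is by Anghel and Chindea \cite{AC}. They attach a
polygon to the decomposition of the {\it cohomology} table of a bundle on
$\PP^n$ and prove that it bounds the Harder--Narasimhan polygon; they also
describe the subsheaves of maximal slope of a supernatural bundle. The slopes
of their polygon lie in $\frac1n{\bf Z}$, and it is a segment only for
supernatural tables, so it does not give Theorem \ref{pure}. For the syzygy
bundles of modules of finite length, hence for all bundles on $\PP^2$ without
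line bundle summands, our polygon lies on or below theirs (Remark
\ref{confronto}).

The main step of the proof is an inequality comparing the destabilizing
subsheaves of a complex on $\PP^m$ with those of two complexes on $\PP^{m-1}$
(Proposition \ref{key}). Several of the tools are borrowed. Eisenbud and
Schreyer \cite{ES} used truncated Euler characteristics to bound Betti tables,
and direct images along factors of a product to remove terms from a complex.
Cutting a complex at a step of a Harder--Narasimhan filtration is the tilting
construction of \cite{Bri}. The idea of passing from $\PP^n$ to $X$ by means of
the Frobenius map comes from Iyengar, Ma and Walker \cite{IMW}.

In \S2 we fix the notation and quote the decomposition theorem. In \S3 we prove
the comparison inequality and the lemmas on slopes that go with it. In \S4 we
prove Theorem \ref{ineq} and deduce Theorem \ref{main}. In \S5 we study the
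case of equality and prove the results on stability.

\section{Notation and preliminaries}

All sheaves are coherent, and (semi)stable means slope (semi)stable; we refer
to \cite{HL} for the basic facts. If $H=c_1(\OO(1))$, we set
$\deg G=c_1(G)H^{n-1}/H^n$. For $u\in{\bf R}$ let
$$\chi_u(G)=\deg G+u\rk G .$$
This function is additive and it is nonnegative on torsion sheaves. We have
$\chi_u(\OO(-e))=u-e$. For a resolution $F$ we also write
$E_0=Coker(F_1\to F_0)$.

\begin{notat}{\rm
$\bullet$ $D(\PP^m)$ is the bounded derived category, and $\HH^jK$ is the
$j$-th cohomology sheaf of $K$. We write $K\in D^{\leq j}$ (resp.\ $D^{\geq j}$)
if these sheaves vanish in the degrees greater (resp.\ less) than $j$.

$\bullet$ If $P(t)$ is a polynomial of degree $\leq m$, then
$K\mapsto\langle K,P\rangle$ is the additive function on $D(\PP^m)$ such that
$\langle\OO(-e),P\rangle=P(e)$. It is well defined, since the Koszul relations
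generate the relations among the classes of the $\OO(-e)$. We have
$\rk K=\langle K,1\rangle$ and $\chi_u(K)=\langle K,u-t\rangle$, and the
numbers $\langle K,P\rangle$ determine the Hilbert polynomial of $K$.}
\end{notat}

Lagrange interpolation gives the {\bf Herzog--K\"uhl equations}
\begin{equation}\label{HK}
\sum_{j=r}^s(-1)^j\pi_j(d)P(d_j)=0\qquad\mbox{if }\deg P<s-r,
\end{equation}
which determine the $\pi_j(d)$ up to a common factor. The table of a
Cohen--Macaulay $S$-module with a pure resolution is a multiple of the
corresponding $\pi(d)$ \cite{HK}. The same is true of the table of
(\ref{pura}). Indeed $\sum(-1)^j\beta_j\,\chi(\OO_X(x-d_j))=0$ for all $x$,
and the translates of a polynomial of degree $n$ span the polynomials of
degree $\leq n$.

\begin{theorem}\label{BS}
i) {\bf (Eisenbud, Schreyer)} \cite{ES} Let $c\leq n+1$. For every
$d=(d_0<\cdots<d_c)$ there is a Cohen--Macaulay $S$-module of codimension $c$
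whose table is a multiple of $\pi(d)$. The table of every Cohen--Macaulay
module of codimension $c$ is a positive rational combination of such tables
along a chain.

ii) {\bf (Boij, S\"oderberg; Eisenbud, Erman; Iyengar, Ma, Walker)} Let $R$ be
a connected graded algebra of dimension $n+1$ which is finite over $S$. Let $F$
be a minimal bounded complex of finitely generated graded free $R$-modules,
with $F_j=0$ for $j<0$ and with $H_j(F)$ of finite length for $j>0$. Then the
table of $F$ has a unique decomposition (\ref{decomp}) along a chain of
admissible degree sequences.
\end{theorem}

For $R=S$, part {\it ii} is in \cite{BS} for resolutions of modules and in
\cite[\S3]{EE} for complexes. The main theorem of \cite{IMW}, in its version
for complexes, says that the tables over $R$ lie in the cone spanned by the
tables over $S$.

\begin{rem}\label{riduzione}{\rm
Given a resolution $F$ on $X$ and a subsheaf $G\subset E_i$, there are data of
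the same kind in positive characteristic, with $\OO(1)$ very ample, having the
same $n$, $\beta$, $\rk G$ and $\deg G$. Minimality is preserved too.

Indeed, in characteristic zero we spread everything out over a finitely
generated ${\bf Z}$-algebra, shrink the base so that $X$ is smooth and all the
sheaves and quotients involved are flat, and take the geometric fibre over a
general closed point. In characteristic $p$ we pull back by a power $\sigma$
of the Frobenius map, which is flat. If $\sigma^*\OO(1)=\OO(q)$, we take
$\OO(q)$ as the new polarization; it is very ample for large $q$.

When $\OO(1)$ is very ample, Theorem \ref{BS} {\it ii} applies to
$R=\oplus_eH^0(X,\OO(e))$. So the decomposition (\ref{decomp}) exists for
every minimal resolution on every $X$.}
\end{rem}

\section{Some lemmas on slopes}

\subsection{The slope of a degree sequence}

We fix $i\geq1$. For a degree sequence $d$ and a polynomial $P$ let
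$$\langle d,P\rangle=\sum_{j\geq i}(-1)^{j-i}\pi_j(d)P(d_j),$$
the sum being over the finite entries of $d$. If $d$ crosses $i$, then
$\rho_i(d)=\langle d,1\rangle$, and $u(d):=-\mu_i(d)$ is the number $u$ such
that $\langle d,u-t\rangle=0$.

\begin{notat}\label{interior}{\rm
A sequence $d$ crossing $i$ is {\bf of the first kind} if $s=i$, {\bf of the
second kind} if $s>i$ and $r=i-1$, and {\bf interior} otherwise. If $d$ is
interior we write
$$d^+=(d_r,\dots,d_{s-1}),\qquad d^-=(d_{r+1},\dots,d_s)$$
(each entry keeps its index, so both cross $i$), and
$$a=d_s,\quad b=d_r,\quad u=u(d),\quad v=u(d^+),\quad w=u(d^-),\quad
\delta=a-b+v-w.$$}
\end{notat}

\begin{lemma}\label{numeri}
If $d$ crosses $i$, then $\rho_i(d)>0$. If $d$ is of the first (resp.\ second)
kind, then $u(d)=d_i$ (resp.\ $d_{i-1}$). If $d$ is interior, then
$$b<d_{i-1}\leq w<u<v\leq d_i<a,$$
\begin{equation}\label{ident}
(a-t)(v-t)+(t-b)(w-t)=\delta\,(u-t),
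\end{equation}
and $u$ is a strictly increasing function of each of $d_r,\dots,d_s$.
\end{lemma}

{\it Proof.} We allow real entries and use induction on $s-r$. For the first
kind $\langle d,P\rangle=\pi_i(d)P(d_i)$. For the second kind (\ref{HK}) gives
$\langle d,P\rangle=\pi_{i-1}(d)P(d_{i-1})$ when $\deg P\leq1$.

Let $d$ be interior. By the definition of $\pi_j$,
\begin{equation}\label{togli}
\langle d,(a-t)P\rangle=\langle d^+,P\rangle,\qquad
\langle d,(t-b)P\rangle=\langle d^-,P\rangle .
\end{equation}
Hence $(a-b)\langle d,P\rangle=\langle d^+,P\rangle+\langle d^-,P\rangle$. So
$\rho_i(d)>0$, and $u$ is an average of $v$ and $w$ with positive weights.

We claim that $w<v$. If $d^+$ and $d^-$ are both interior, induction gives
$w<u((d^-)^+)=u((d^+)^-)<v$. If $d^+$ is not interior, then $v=d_i>w$. If $d^-$
is not interior, then $w=d_{i-1}<v$. This proves the inequalities.

The left side of (\ref{ident}) is linear, with leading coefficient $-\delta$,
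and it is killed by $\langle d,\cdot\rangle$ because of (\ref{togli}). This
proves (\ref{ident}), and so $u=(av-bw)/\delta$. The partial derivatives of
this expression with respect to $a,b,v,w$ are
$$(v-u)/\delta,\quad(u-w)/\delta,\quad(a-u)/\delta,\quad(u-b)/\delta,$$
which are all positive. By induction $v$ and $w$ are nondecreasing in every
entry, and for $r<j<s$ at least one of them is strictly increasing in $d_j$.
(If neither $d^+$ nor $d^-$ is interior, then $j=i-1$ or $j=i$.) The last
statement follows. \fine

\subsection{Truncated degrees}

\begin{defin}
For a sheaf $G$ on $\PP^m$ and for $K\in D(\PP^m)$, $m\geq1$, we set
$$h_u(G)=\max_{G'\subset G}\chi_u(G'),\qquad
\tau_u(K)=h_u(\HH^0K)+\sum_{j<0}(-1)^j\chi_u(\HH^jK).$$
A real function $T$ on $D(\PP^m)$ is {\bf subadditive} if it is additive on
direct sums and $T(K)\leq T(K')+T(K'')$ for every distinguished triangle
$K'\to K\to K''$.
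\end{defin}

The maximum is attained by the subsheaf made of the torsion of $G$ and of the
Harder--Narasimhan factors of slope $>-u$. Observe that $\tau_u$ vanishes on
$D^{\geq1}$, and that
\begin{equation}\label{chitau}
\chi_u(K)\leq\tau_u(K)-\chi_u(\HH^1K)\qquad\mbox{if }K\in D^{\leq1}.
\end{equation}

\begin{lemma}\label{subadd}
The function $\tau_u$ is subadditive.
\end{lemma}

{\it Proof.} Let $I$ be the image of $\HH^{-1}K''\to\HH^0K'$. By the long exact
sequence,
$$\sum_{j<0}(-1)^j\chi_u(\HH^jK)=\chi_u(I)+
\sum_{j<0}(-1)^j\big(\chi_u(\HH^jK')+\chi_u(\HH^jK'')\big).$$
If $G\subset\HH^0K$ has preimage $G'$ in $\HH^0K'$ and image $G''$ in
$\HH^0K''$, then
$$\chi_u(G)+\chi_u(I)=\chi_u(G')+\chi_u(G'')\leq h_u(\HH^0K')+h_u(\HH^0K'').$$
This proves the inequality. For a direct sum the opposite inequality is clear.
\fine

\begin{rem}\label{risol}{\rm
Let $T$ be subadditive, and let $0\to C_l\to\cdots\to C_0\to E\to0$ and
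$0\to E\to C^0\to\cdots\to C^{l'}\to0$ be exact sequences of sheaves.
Splitting them into short exact sequences we get, for every $k\in{\bf Z}$,
$$T(E[k])\leq\sum_jT(C_j[k+j]),\qquad T(E[k])\leq\sum_jT(C^j[k-j]).$$}
\end{rem}

\subsection{From $\PP^m$ to $\PP^{m-1}$}

Let $m\geq2$. We regard $\PP^m$ as the space of binary forms of degree $m$.
Multiplication of forms gives a finite flat map
$$f:Y=\PP^{m-1}\times\PP^1\to\PP^m,\qquad f^*\OO(1)=\OO(1,1).$$
It identifies $Y$ with the divisor of bidegree $(1,m)$ in $\PP^m\times\PP^1$
made of the pairs (form, root). The map $f$ has degree $m$ and a general form
has $m$ preimages, so $f$ is separable. Therefore $f^*$ preserves slopes and
semistability, if $Y$ is polarized by $\OO(1,1)$. (This is the usual descent
argument: on the Galois closure $(\PP^1)^m$ the maximal destabilizing subsheaf
of a pullback is invariant, so it comes generically from $\PP^m$.)

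\begin{defin}
Let $pr:Y\to\PP^{m-1}$ be the projection. For $a\in{\bf Z}$ we define
$$\Phi_a:D(\PP^m)\to D(\PP^{m-1}),\qquad
\Phi_aK=R\,pr_*\big(f^*K\otimes\OO(0,a-1)\big).$$
For a sheaf $G$ we denote the two cohomology sheaves of $\Phi_aG$ by
$\Phi^0_aG$ and $\Phi^1_aG$.
\end{defin}

We have
\begin{equation}\label{phiO}
\Phi_a\OO(-e)=\left\{\begin{array}{ll}
\OO(-e)^{a-e}&\mbox{if }e\leq a,\\
\OO(-e)^{e-a}[-1]&\mbox{if }e\geq a.\end{array}\right.
\end{equation}
Hence, for $\deg P\leq m-1$,
\begin{equation}\label{phiP}
\langle\Phi_aK,P\rangle=\langle K,(a-t)P\rangle .
\end{equation}
For sheaves $G$ on $\PP^m$ and $N$ on $\PP^{m-1}$, adjunction and relative
duality give
\begin{equation}\label{agg}
\begin{array}{l}
\Hom(N,\Phi^0_aG)=\Hom(N\boxtimes\OO(1-a),f^*G),\\[2pt]
\Hom(\Phi^1_aG,N)=\Hom(f^*G,N\boxtimes\OO(-1-a)).
\end{array}
\end{equation}

\begin{lemma}\label{pendenze}
Let $a,b\in{\bf Z}$ and $b\leq u\leq a$.

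i) If $G$ is torsion free and its nonzero subsheaves have slope $\leq-u$, then
$\Phi^0_bG$ is torsion free and its nonzero subsheaves have slope $<-u$.

ii) If the nonzero torsion free quotients of $G$ have slope $\geq-u$, then
those of $\Phi^1_aG$ have slope $>-u$.
\end{lemma}

{\it Proof.} A sheaf on $Y$ with first Chern class $(x,y)$ has degree
$((m-1)x+y)/m$. Let $N$ be semistable on $\PP^{m-1}$. Restricting to general
fibres of the two projections of $Y$, we see that a nonzero subsheaf $I$ of
$N\boxtimes\OO(y)$ satisfies $m\mu(I)\leq(m-1)\mu(N)+y$. For a nonzero torsion
free quotient the opposite inequality holds.

{\it i)} The sheaf $f^*G$ is torsion free, hence so is $\Phi^0_bG$. Suppose the
latter is nonzero and let $N$ be its maximal destabilizing subsheaf. By
(\ref{agg}) there is a nonzero map $N\boxtimes\OO(1-b)\to f^*G$. Its image $I$
satisfies
$$(m-1)\mu(N)+1-b\leq m\mu(I)\leq-mu .$$
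Since $b\leq u$, we get $\mu(N)<-u$.

{\it ii)} Suppose $\Phi^1_aG$ has positive rank and let $N$ be a semistable
torsion free quotient of minimal slope. By (\ref{agg}) there is a nonzero map
$f^*G\to N\boxtimes\OO(-1-a)$. Its image $I$ satisfies
$$-mu\leq m\mu(I)\leq(m-1)\mu(N)-1-a .$$
Since $u\leq a$, we get $\mu(N)>-u$. \fine

\begin{prop}\label{key}
Let $d$ be interior and let $a,b,u,v,w,\delta$ be as in Notation
\ref{interior}. For every $K\in D(\PP^m)$, $m\geq2$,
$$\delta\,\tau_u(K)\leq\tau_v(\Phi_aK)+\tau_w(\Phi_bK[1]).$$
\end{prop}

{\it Proof.} Let $G'\subset\HH^0K$ be made of the torsion and of the
Harder--Narasimhan factors of slope $>-u$, and let $G''=\HH^0K/G'$. There is a
triangle $K'\to K\to K''$ with
$$K'\in D^{\leq0},\quad\HH^0K'=G',\qquad K''\in D^{\geq0},\quad\HH^0K''=G''.$$
We have $\tau_u(K)=\chi_u(K')$. By (\ref{ident}) and (\ref{phiP}),
$$\delta\,\tau_u(K)=\chi_v(\Phi_aK')+\chi_w(\Phi_bK'[1]).$$
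We bound the two summands separately.

The complex $\Phi_aK'$ is in $D^{\leq1}$, and its $\HH^1$ is $\Phi^1_aG'$. By
Lemma \ref{pendenze} {\it ii} and $v>u$ we have $\chi_v(\Phi^1_aG')\geq0$. So
(\ref{chitau}) and Lemma \ref{subadd} give
$$\chi_v(\Phi_aK')\leq\tau_v(\Phi_aK')\leq
\tau_v(\Phi_aK''[-1])+\tau_v(\Phi_aK).$$
The first term on the right is zero, because $\Phi_aK''[-1]\in D^{\geq1}$.

The complex $\Phi_bK'[1]$ is in $D^{\leq0}$, so in the same way
$$\chi_w(\Phi_bK'[1])\leq\tau_w(\Phi_bK'[1])\leq
\tau_w(\Phi_bK'')+\tau_w(\Phi_bK[1]).$$
Since $\Phi_bK''\in D^{\geq0}$, we have $\tau_w(\Phi_bK'')=h_w(\Phi^0_bG'')$.
This is zero by Lemma \ref{pendenze} {\it i} and $w<u$. \fine

\section{Resolutions and Harder--Narasimhan polygons}

In this section we iterate Proposition \ref{key}. The outcome is a bound for
$\tau_u$ by a sum of two subadditive functions. The first will be estimated on
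the part of the resolution to the left of $E_i$, the second on the part to the
right.

\begin{notat}\label{LR}{\rm
Let $d$ cross $i$, and let $m\geq\max(1,s-r-1)$. We define functions $L_d,R_d$
on $D(\PP^m)$ and polynomials $P_d,Q_d$ by recursion on $s-r$.

$\bullet$ For $d$ of the first kind: $L_d=\tau_{d_i}$, $P_d=d_i-t$, $R_d=0$,
$Q_d=0$.

$\bullet$ For $d$ of the second kind: $L_d=0$, $P_d=0$, $R_d=\tau_{d_{i-1}}$,
$Q_d=d_{i-1}-t$.

$\bullet$ For $d$ interior (so that $m\geq2$):
$$\delta\,L_d(K)=L_{d^+}(\Phi_aK)+L_{d^-}(\Phi_bK[1]),\qquad
\delta\,P_d=(a-t)P_{d^+}+(t-b)P_{d^-},$$
$$\delta\,R_d(K)=R_{d^+}(\Phi_aK)+R_{d^-}(\Phi_bK[1]),\qquad
\delta\,Q_d=(a-t)Q_{d^+}+(t-b)Q_{d^-}.$$
Finally we define a linear function of tables:
$$\ell_d(\beta)=\sum_{j\geq i}\;\sum_{e\leq d_j}(-1)^{j-i}\beta_{j,e}P_d(e)
+\sum_{j<i}\;\sum_{e\leq d_j}(-1)^{j-i+1}\beta_{j,e}Q_d(e).$$}
\end{notat}

\begin{theorem}\label{ineq}
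Let $F$ be a resolution on $X$ with table $\beta$. Let $d$ be any degree
sequence crossing $i$ with $s-r\leq n+1$. Then
$$\deg G-\mu_i(d)\rk G\leq\ell_d(\beta)$$
for every subsheaf $G\subset E_i$.
\end{theorem}

We first collect the properties of $L_d$ and $R_d$. By induction they are
subadditive. Again by induction, Proposition \ref{key} and (\ref{ident}) give
\begin{equation}\label{somma}
\tau_{u(d)}\leq L_d+R_d,\qquad P_d+Q_d=u(d)-t,\qquad\deg Q_d<s-r .
\end{equation}
If we multiply $d$ by a positive integer $q$, then
\begin{equation}\label{scala}
u(qd)=q\,u(d),\qquad P_{qd}(qt)=q\,P_d(t),\qquad Q_{qd}(qt)=q\,Q_d(t).
\end{equation}

\begin{lemma}\label{valori}
For $k\in{\bf Z}$ let $\theta_k=d_{i+\max(k,0)}$ and
$\eta_k=d_{i-1+\min(k,0)}$. Then

a) $L_d(\OO(-e)[k])=(-1)^kP_d(e)$ if $k\geq0$ and $e\leq\theta_k$;

b) $L_d(\OO(-e)[k])=0$ if $e\geq\theta_k$;

c) $R_d(\OO(-e)[k])=(-1)^kQ_d(e)$ if $e\leq\eta_k$;

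d) $R_d(\OO(-e)[k])=0$ if $k\leq0$ and $e\geq\eta_k$;

e) $R_d$ vanishes on $D^{\geq i-r}$.

In particular $P_d(d_j)=0$ for $i\leq j\leq s$, and $Q_d(d_j)=0$ for
$r\leq j<i$.
\end{lemma}

{\it Proof.} The number $\tau_u(\OO(-e)[k])$ is $0$ for $k<0$, it is
$\max(u-e,0)$ for $k=0$, and it is $(-1)^k(u-e)$ for $k>0$. This settles the
sequences of the first and of the second kind.

Let $d$ be interior, and assume the lemma for $d^+$ and $d^-$, whose thresholds
we denote by $\theta^\pm_k$, $\eta^\pm_k$. We have
$$\theta^+_k\geq\theta_k=\theta^-_k,\qquad\eta^+_k=\eta_k\geq\eta^-_k,$$
and all the thresholds are nondecreasing in $k$. By (\ref{phiO}), the first
term of the recursion is evaluated on $|a-e|$ copies of $\OO(-e)$, with shift
$k$ if $e\leq a$ and shift $k-1$ if $e>a$. The second term is evaluated on
$|e-b|$ copies, with shift $k$ if $e\geq b$ and shift $k+1$ if $e<b$. The shift
changes exactly when the factor $a-e$, or $e-b$, becomes negative. So it is
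enough to check that the hypothesis of each statement passes to the two terms.
A term with zero copies needs no check.

{\it a)} For the second term, and for the first when $e\leq a$, this is
immediate. If $e>a$, then $i+k>s$, so $k-1\geq0$ and $\theta^+_{k-1}=+\infty$.

{\it b)} Here $i+\max(k,0)\leq s$ and $e>b$, so the second term is as required.
For the first: if $e<a$, then $\theta_k<a$, so $\theta^+_k=\theta_k$; if $e>a$,
then $\theta^+_{k-1}\leq d_{s-1}<e$.

{\it c)} Here $i-1+\min(k,0)\geq r$ and $e<a$, so the first term is as
required. For the second: if $e>b$, then $\eta_k>b$, so $\eta^-_k=\eta_k$; if
$e<b$, then $\eta^-_{k+1}\geq d_{r+1}>e$.

{\it d)} For the first term, and for the second when $e\geq b$, this is
immediate. If $e<b$, then $i-1+k<r$, so $k+1\leq0$ and $\eta^-_{k+1}=-\infty$.

{\it e)} If $K\in D^{\geq i-r}$, then $\Phi_aK\in D^{\geq i-r}$ and
$\Phi_bK[1]\in D^{\geq i-(r+1)}$.

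The last assertion follows by comparing {\it a} with {\it b} at $e=\theta_k$,
and {\it c} with {\it d} at $e=\eta_k$. \fine

By the lemma,
\begin{equation}\label{elle}
\ell_d(\beta)=\sum_{j\geq i,\;e}\beta_{j,e}\,L_d(\OO(-e)[j-i])+
\sum_{r\leq j<i,\;e}\beta_{j,e}\,R_d(\OO(-e)[j-i+1]).
\end{equation}
The next lemma is needed only for $X\neq\PP^n$. It says that, after rescaling
the degrees, any fixed vector bundle can be treated as a trivial one.

\begin{lemma}\label{asint}
Let $A$ be a vector bundle on $\PP^m$, and fix $d,e,k$. As $q\to\infty$,
$$L_{qd}(A(-qe)[k])\leq q\,\rk A\cdot L_d(\OO(-e)[k])+O(1)\qquad
\mbox{if }k\geq0,$$
$$R_{qd}(A(-qe)[k])\leq q\,\rk A\cdot R_d(\OO(-e)[k])+O(1)\qquad
\mbox{if }k\leq0.$$
\end{lemma}

{\it Proof.} By the syzygy theorem for $A$ and $A^\vee$, the bundle $A$ has a
finite left resolution and a finite right resolution by sums of line bundles
$\OO(-c)$. We fix both, and apply Remark \ref{risol} and Lemma \ref{valori}.
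By (\ref{scala}),
$$P_{qd}(qe+c)=q\,P_d(e+c/q)=q\,P_d(e)+O(1),$$
and likewise for $Q$.

If $e>\theta_k$, we use the right resolution. For large $q$ all the terms
vanish, by {\it b}. If $e<\theta_k$, we use the left resolution. For large $q$
all the terms are computed by {\it a}, and their sum is
$(-1)^kq\,\rk A\cdot P_d(e)+O(1)$. If $e=\theta_k$, we use the left resolution
again. By {\it a} and {\it b} each term is $0$ or $\pm P_{qd}(qe+c)$, and this
is bounded since $P_d(e)=0$. This proves the first inequality.

The second is proved in the same way. For $e>\eta_k$ we use the right
resolution and {\it d}; for $e<\eta_k$ the left resolution and {\it c}; for
$e=\eta_k$ the right resolution, {\it c}, {\it d} and $Q_d(e)=0$. \fine

{\it Proof of Theorem \ref{ineq}.} Let $u=u(d)$; we have to show that
$\chi_u(G)\leq\ell_d(\beta)$.

Consider first an exact sequence $0\to F_l\to\cdots\to F_0$ of arbitrary
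sheaves on $\PP^n$, with $E_j$ defined as before, and let $G\subset E_i$. We
have exact sequences
$$0\to F_l\to\cdots\to F_i\to E_i\to0,\qquad
0\to E_i\to F_{i-1}\to\cdots\to F_r\to E_r\to0 .$$
By (\ref{somma}), $\chi_u(G)\leq\tau_u(E_i)\leq L_d(E_i)+R_d(E_i)$. We apply
Remark \ref{risol} to $L_d$ and the first sequence, and to $R_d$ and the
second. Since $R_d(E_r[r-i])=0$ by Lemma \ref{valori} {\it e}, we obtain
\begin{equation}\label{gen}
\chi_u(G)\leq\sum_{j\geq i}L_d(F_j[j-i])+\sum_{r\leq j<i}R_d(F_j[j-i+1]).
\end{equation}
Together with (\ref{elle}), this proves the theorem on $\PP^n$.

For general $X$, by Remark \ref{riduzione} we may assume that the
characteristic is $p>0$ and that $\OO(1)$ is very ample. Let
$\varphi:X\to\PP^n$ be a finite linear projection. It is flat, so
$A=\varphi_*\OO_X$ is a vector bundle, of rank $H^n$. Let $\sigma$ be a power
of the Frobenius map of $X$, with $\sigma^*\OO(1)=\OO(q)$. The functor
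$\varphi_*\sigma^*$ is exact and sends $\OO(-e)$ to $A(-qe)$. We apply
(\ref{gen}) to the sequence $\varphi_*\sigma^*F$ and to the degree sequence
$qd$. By Lemma \ref{asint} and (\ref{elle}),
$$\chi_{qu}(\varphi_*\sigma^*G)\leq q\,\rk A\cdot\ell_d(\beta)+O(1).$$
On the other hand
$c_1(\varphi_*\sigma^*G)=q\,\varphi_*c_1(G)+\rk G\cdot c_1(A)$, so
$$\chi_{qu}(\varphi_*\sigma^*G)=q\,\rk A\cdot\chi_u(G)+\rk G\cdot\deg A .$$
We divide by $q\,\rk A$ and let $q\to\infty$. \fine

{\it Proof of Theorem \ref{main}.} {\it i)} Let $d'=(d'_{r'},\dots,d'_{s'})$ be
admissible. If $d'$ does not cross $i$, then $\langle d',P\rangle=0$ for
$\deg P\leq1$. Indeed, either $s'<i$ and the sum is empty, or $r'\geq i\geq1$,
so that $s'-r'=n+1$ and (\ref{HK}) applies. Computing the rank and the degree
of $E_i$ from $F_i,F_{i+1},\dots$, we find that $BS_i$ ends at
$(\rk E_i,\deg E_i)$.

Now let $d$ be one of the $d^\alpha$ crossing $i$, and let $u=u(d)$. We compute
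$\ell_d(\pi(d'))$ for $d'$ in the chain.

Suppose $d'\geq d$. The only entries of $\pi(d')$ that appear in $\ell_d$ are
those with $d'_j=d_j$. Their coefficients vanish by Lemma \ref{valori}, so
$\ell_d(\pi(d'))=0$.

Suppose $d'\leq d$. Then all the entries of $\pi(d')$ appear. We have
$s'-r'\geq s-r$: either $r'>0$ and $s'-r'=n+1$, or $r'=r=0$ and $s'\geq s$. So
(\ref{HK}) holds for $d'$ and the polynomial $Q_d$, and it turns the second sum
in $\ell_d$ into $\langle d',Q_d\rangle$. By (\ref{somma}),
$$\ell_d(\pi(d'))=\langle d',P_d+Q_d\rangle=\langle d',u-t\rangle .$$
This is $\rho_i(d')(u+\mu_i(d'))$ if $d'$ crosses $i$, and $0$ otherwise.

Therefore Theorem \ref{ineq} gives, for every $G\subset E_i$,
$$\deg G+u\rk G\leq\sum_{d^\alpha\ {\rm crossing}\ i}
c_\alpha\rho_i(d^\alpha)\max(u+\mu_i(d^\alpha),0)=\max_x\,(BS_i(x)+ux).$$
This says that the point $(\rk G,\deg G)$ lies on or below the line containing
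the edge of $BS_i$ given by $d$. As this holds for every edge, the point lies
on or below $BS_i$.

{\it ii)} By Theorem \ref{BS} {\it i}, a multiple of each $\pi(d^\alpha)$ is the
table of the resolution of a Cohen--Macaulay module, shifted so that it starts
at the first index $r$ of $d^\alpha$. If $r>0$ the module has finite length.
So in every case the associated complex of sheaves is a resolution on $\PP^n$.
We pull these resolutions back by a finite flat map $X\to\PP^n$ given by
sections of $\OO(1)$, and take a direct sum whose table is a multiple of
$\beta$. By part {\it i}, the $i$-th syzygy sheaf of the summand given by
$d^\alpha$ is zero if $d^\alpha$ does not cross $i$, and is semistable of slope
$\mu_i(d^\alpha)$ otherwise. So for the direct sum the two polygons coincide.
\fine

The smallest and largest twists already give bounds on the slopes, of the same
shape as the bounds on the multiplicity proved in \cite{ES}.

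\begin{cor}\label{shifts}
Let $M$ be a graded $S$-module of projective dimension $l$, and let
$1\leq i\leq l$. Let $\underline d_j$ and $\overline d_j$ be the least and the
greatest $e$ with $\beta_{j,e}\neq0$. Then
$\mu_{\max}(E_i)\leq\mu_i(\underline d)$. If $M$ is Cohen--Macaulay, then also
$\mu_{\min}(E_i)\geq\mu_i(\overline d)$.
\end{cor}

{\it Proof.} By minimality $\underline d$ is strictly increasing, and
$\ell_{\underline d}(\beta)=0$. If $M$ is Cohen--Macaulay, then $\overline d$
is the greatest element of the chain, and the computation above gives
$\ell_{\overline d}(\beta)=\chi_u(E_i)$ with $u=u(\overline d)$. By Theorem
\ref{ineq}, $\chi_u(E_i/G)\geq0$ for every $G\subset E_i$. \fine

\begin{exam}{\rm
Since degrees on $\PP^n$ are integers, Theorem \ref{main} can prove stability
also when the table is not pure. Consider on $\PP^2$ any minimal exact sequence
$$0\to\OO(-5)^2\to\OO(-3)^2\oplus\OO(-4)^3\to\OO(-2)^4\to\OO\to0 .$$
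Its table is $12\,\pi(0,2,3,5)+24\,\pi(0,2,4,5)$. The polygon $BS_2$ has
vertices $(0,0)$, $(8/5,-4)$, $(3,-8)$, so $BS_2(1)=-5/2$ and $BS_2(2)=-36/7$.
The subsheaves of $E_2$ of rank $1$ and $2$ have therefore degree at most $-3$
and $-6$ respectively, and $E_2$ is stable.}
\end{exam}

\begin{rem}\label{confronto}{\rm
Let $M$ be an $S$-module of finite length and let $2\leq i\leq n$. The sections
of the twists of $E_i$ form the $i$-th syzygy module, and the only intermediate
cohomology is $H^{i-1}_*(E_i)=M$. So the cohomology table of $E_i$ is a linear
function of $\beta$. Hence it is proportional to the cohomology table of the
direct sum built in the proof of Theorem \ref{main} {\it ii}. Applying
\cite[Theorem A]{AC} to this direct sum, we see that $BS_i$ lies on or below
the polygon that Anghel and Chindea attach to $E_i$. We make no such claim for
bundles with several intermediate cohomology modules.}
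\end{rem}

\section{Results on stability of pure resolutions and of homogeneous bundles}

{\it Proof of Theorem \ref{pure} i.} The table is a multiple of $\pi(d)$, so
$BS_i$ is a segment. By Theorem \ref{main}, $E_i$ is semistable of slope
$\mu_i(d)$. The Frobenius pullbacks of (\ref{pura}) are sequences of the same
form. \fine

Part {\it ii} requires three lemmas. In them $F$ is a nonzero exact sequence
(\ref{pura}) on $\PP^n$, and we write $F_j=B_j\otimes\OO(-d_j)$ with
$\dim B_j=\beta_j$.

\begin{defin}
A subsheaf $G\subset E_i$ is {\bf critical} if it is nonzero and
$\mu(G)=\mu(E_i)$. Its {\bf ratio} is $\kappa=\rk G/\rk E_i$.
\end{defin}

By semistability, the saturation of a critical subsheaf is critical and differs
from it only in codimension $\geq2$. We will use the fact that a locally free
subsheaf of a torsion free sheaf is the whole sheaf, if the quotient is
supported in codimension $\geq2$.

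\begin{rem}\label{estremi}{\rm
We have $E_1=F_0$ and $E_{n+1}=F_{n+1}$. A saturated subsheaf of
$B\otimes\OO(-e)$ of slope $-e$ is of the form $B'\otimes\OO(-e)$ with
$B'\subset B$, because its Pl\"ucker coordinates are constants.}
\end{rem}

Let $2\leq i\leq n$. Then $d$ is interior, and we use Notation \ref{interior},
with $a=d_{n+1}$ and $b=d_0$. By (\ref{phiO}), $\Phi^1_a$ and $\Phi^0_b$ vanish
on all the $F_j$, hence on all the $E_j$. So
$$F^+=\Phi^0_aF,\qquad F^-=\Phi^1_bF$$
are exact sequences of the form (\ref{pura}) on $\PP^{n-1}$. They have degree
sequences $d^+$ and $d^-$, and ranks $(a-d_j)\beta_j$ and $(d_j-b)\beta_j$. The
sheaf $E^+=\Phi^0_aE_i$ is the $i$-th syzygy bundle of $F^+$. The sheaf
$E^-=\Phi^1_bE_i$ is the $(i-1)$-th syzygy bundle of $F^-$, once the terms of
$F^-$ are numbered from zero. By Theorem \ref{pure} {\it i} they are
semistable, of slopes $-v$ and $-w$.

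\begin{lemma}\label{uguaglianza}
Let $2\leq i\leq n$ and let $G\subset E_i$ be saturated and critical, of ratio
$\kappa$. Then $G^+=\Phi^0_aG$ and $G^-=\Phi^1_bG$ are critical subsheaves of
$E^+$ and $E^-$, of ratio $\kappa$. Moreover $\Phi^1_aG$ is supported in
codimension $\geq2$.
\end{lemma}

{\it Proof.} Let $G''=E_i/G$. We have $G^+\subset E^+$, $\Phi^0_bG=0$ and an
exact sequence $0\to\Phi^0_bG''\to G^-\to E^-$. Let $I$ be the image of the
last map. By (\ref{ident}) and (\ref{phiP}),
$$0=\delta\,\chi_u(G)=\chi_v(G^+)-\chi_v(\Phi^1_aG)+\chi_w(\Phi^0_bG'')+
\chi_w(I).$$
Each of the four summands is $\leq0$. For the first and the last this follows
from the semistability of $E^+$ and $E^-$. For the other two it follows from
Lemma \ref{pendenze}, as $G$ and $G''$ (if nonzero) are semistable of slope
$-u$. So all four vanish.

The inequalities in Lemma \ref{pendenze} are strict. Hence $\Phi^0_bG''=0$, and
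$\Phi^1_aG$ has rank and degree zero. Finally (\ref{phiP}) gives
$\rk G^+=(a-u)\rk G$ and $\rk G^-=(u-b)\rk G$, and the same formulas hold for
$E_i$. \fine

\begin{lemma}\label{hom}
Let $1\leq i\leq n$ and let $G\subset E_i$ be critical, of ratio $\kappa$. Then
$\Hom(G,\OO(-e))=0$ for $e>d_{i-1}$, and
$$\dim\Hom(G,\OO(-d_{i-1}))\leq\kappa\,\beta_{i-1}.$$
\end{lemma}

{\it Proof.} We may assume $G$ saturated, since this does not change $G^\vee$.
We use induction on $i$, the case $i=1$ being Remark \ref{estremi}.

Let $i\geq2$, and let $e$ be the greatest integer such that
$\Hom(G,\OO(-e))\neq0$. As $G\subset F_{i-1}$, we have $e\geq d_{i-1}>b$. Put
$k=e-b-1$. The equation of $Y$ in $\PP^n\times\PP^1$ gives an exact sequence on
$\PP^n$
$$0\to H^0(\OO_{\PP^1}(k-n))\otimes\OO(-1)\to H^0(\OO_{\PP^1}(k))\otimes\OO\to
f_*\OO(0,k).$$
We twist it by $\OO(-e)$ and apply $\Hom(G,\cdot)$. The first term gives zero,
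by the choice of $e$. By (\ref{agg}), the third gives
$$\Hom(f^*G,\OO(-e,-1-b))=\Hom(G^-,\OO(-e)).$$
Therefore
$$(e-b)\dim\Hom(G,\OO(-e))\leq\dim\Hom(G^-,\OO(-e)).$$
By Lemma \ref{uguaglianza} the induction hypothesis applies to $G^-\subset E^-$.
It shows that $e=d_{i-1}$, and that the right side is at most
$\kappa\,(d_{i-1}-b)\beta_{i-1}$. \fine

\begin{lemma}\label{destra}
Let $1\leq i\leq n+1$ and let $G\subset E_i$ be saturated and critical, of
ratio $\kappa$. Then

i) $\langle G,P\rangle=\kappa\langle E_i,P\rangle$ whenever $\deg P\leq n$;

ii) if $i\leq n$, there are subspaces $B'_j\subset B_j$ of dimension
$\kappa\beta_j$, $j<i$, such that the maps of $F$ restrict to an exact sequence
$$0\to G\to F'_{i-1}\to\cdots\to F'_0\to0,\qquad F'_j=B'_j\otimes\OO(-d_j),$$
and $B'_{i-1}$ is the least subspace such that $G\subset F'_{i-1}$;

iii) $E_i/G$, and hence $G$, is locally free.
\end{lemma}

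{\it Proof.} For $i=1$ and $i=n+1$ this is Remark \ref{estremi}. In particular
the lemma holds for $n=1$. We use induction on $n$, and suppose $2\leq i\leq n$.

{\it i)} There is an exact sequence
$$0\to E^+/G^+\to\Phi^0_a(E_i/G)\to\Phi^1_aG\to0$$
whose middle term is torsion free. So $G^+$ is saturated, and by induction
$E^+/G^+$ is locally free. The last term is supported in codimension $\geq2$,
hence it is zero. Thus $\Phi_aG=G^+$. By induction and (\ref{phiP}), the
equality in {\it i} holds for the multiples of $a-t$. It also holds for $P=1$,
hence for all $P$.

{\it ii)} Let $B'$ be the least subspace of $B_{i-1}$ such that $G$ is
contained in $F'=B'\otimes\OO(-d_{i-1})$. Its dual injects into
$\Hom(G,\OO(-d_{i-1}))$, so $\dim B'\leq\kappa\beta_{i-1}$ by Lemma \ref{hom}.
Put
$$\tilde G=E_i\cap F'\supset G,\qquad I=F'/\tilde G\subset E_{i-1},\qquad
u'=-\mu(E_{i-1}).$$
By Lemma \ref{numeri}, $u'<d_{i-1}<u$. Applying $\chi_{u'}$ to
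$0\to E_i\to F_{i-1}\to E_{i-1}\to0$ we find
$$(u-u')\rk E_i=(d_{i-1}-u')\beta_{i-1}.$$
The semistability of $E_{i-1}$ and of $E_i$ now gives
$$\begin{array}{rcl}
0\;\geq\;\chi_{u'}(I)&=&
(u-u')\rk\tilde G-(d_{i-1}-u')\dim B'-\chi_u(\tilde G)\\[3pt]
&\geq&\kappa\,(u-u')\rk E_i-\kappa\,(d_{i-1}-u')\beta_{i-1}\;=\;0 .
\end{array}$$
So equality holds throughout. Hence $\dim B'=\kappa\beta_{i-1}$ and
$\rk\tilde G=\rk G$, and therefore $\tilde G=G$, as $G$ is saturated. Moreover
$I=F'/G$ is critical in $E_{i-1}$, of ratio $\kappa$.

By part {\it i} for $G$, the Hilbert polynomial of $I$ is $\kappa$ times that of
$E_{i-1}$. By part {\it i} for $E_{i-1}$, the saturation of $I$ has the same
Hilbert polynomial. So $I$ is saturated, and we conclude by induction on $i$.

{\it iii)} By {\it ii} there is an exact sequence
$0\to E_i/G\to F_{i-1}/F'_{i-1}\to\cdots\to F_0/F'_0\to0$, and the $F_j/F'_j$
are locally free. \fine

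{\it Proof of Theorem \ref{pure} ii.} By the acyclicity lemma, taking global
sections of all twists turns an exact sequence (\ref{pura}) on $\PP^n$ into the
free resolution of a module of finite length.

Let $G\subset E_i$ be saturated and critical, with $G\neq E_i$. Lemma
\ref{destra} gives the $F'_j$ for $j<i$. The dual $F^\vee$ is again of the form
(\ref{pura}), its syzygy bundle of index $n+2-i$ is $E_i^\vee$, and
$(E_i/G)^\vee\subset E_i^\vee$ is saturated and critical. We apply Lemma
\ref{destra} to it and dualize. We get quotients $B_j\to B''_j$, $j\geq i$, and
an exact sequence
$$0\to F''_{n+1}\to\cdots\to F''_i\to E_i/G\to0,\qquad
F''_j=B''_j\otimes\OO(-d_j),$$
which is a quotient of the left resolution of $E_i$. The kernels $F'_j$ of
$F_j\to F''_j$ form a left resolution of $G$. So we have an exact subcomplex
$F'\subset F$, with $F'_j=B'_j\otimes\OO(-d_j)$, whose $i$-th syzygy bundle is
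$G$. Both $F'$ and $F/F'$ are of the form (\ref{pura}). Hence $F'$ resolves a
submodule of $M$.

Conversely, let $0\neq M'\subset M$ have a pure resolution $F'$ with degree
sequence $d$, and lift the inclusion to a map $F'\to F$. The space $B'_j$ is
the part of degree $d_j$ of the $j$-th syzygy module of $M'$, and likewise for
$B_j$. By induction on $j$, the maps between the syzygy modules and the maps
$B'_j\to B_j$ are injective. So $F'$ is an exact subcomplex of $F$. Its $i$-th
syzygy bundle has slope $\mu_i(d)$. It is saturated, since the quotient is a
syzygy bundle of $F/F'$.

Gieseker semistability follows from Lemma \ref{destra} {\it i}. \fine

{\it Proof of Corollary \ref{CM}.} {\it i)} The table is a multiple of a pure
table, so semistability follows from Theorem \ref{main}. Let $2\leq i\leq c-1$,
and suppose that $G\subset E_i$ has slope $\mu(E_i)$ and
$0<\kappa=\rk G/\rk E_i<1$. A general linear subspace $\PP^{c-1}$ misses the
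support of $M$. So $F$ restricts to a sequence (\ref{pura}) on it, and $G$
restricts to a critical subsheaf of ratio $\kappa$. By Theorem \ref{pure} its
saturation comes from a pure subcomplex, whose ranks are the $\kappa\beta_j$.
So all the $\kappa\beta_j$ are integers, and the $\beta_j$ have a common
factor.

{\it ii)} The chain of Theorem \ref{BS} {\it i} has at least two elements. They
are interior for $2\leq i\leq c-1$, and by Lemma \ref{numeri} their slopes
$\mu_i$ are distinct. So a direct sum of modules with pure resolutions, whose
table is a multiple of that of $M$, has the required property. \fine

We recall the equivariant resolutions of \cite{EFW}, in characteristic zero.
Given $d_0<\cdots<d_{n+1}$, let $e_j=d_j-d_{j-1}$ and
$\lambda_j=\sum_{k>j}(e_k-1)$ for $1\leq j\leq n+1$. Then on $\PP^n=\PP(V)$,
the space of lines in $V$, there is an exact sequence (\ref{pura}) with
$SL(V)$-invariant maps and
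$$B_j=S^{\lambda_1+e_1,\dots,\lambda_j+e_j,\lambda_{j+1},\dots,\lambda_{n+1}}
V^\vee .$$
For $n=2$ this is, up to duality, the Four Terms Lemma of \cite{OR}.

\medskip

{\it Proof of Theorem \ref{homog}.} Let $2\leq i\leq n$. If $G\subset E_i$ is
saturated, critical and $SL(V)$-invariant, then the subspace $B'_{i-1}$ of
Lemma \ref{destra} is invariant and nonzero. As $B_{i-1}$ is irreducible,
$\kappa=1$ and $G=E_i$. We now show that this forces stability (compare the
criterion of Rohmfeld and Faini used in \cite{OR}).

Let $G$ and $G_1$ be saturated critical subsheaves, with $G_1$ stable and not
contained in $G$. Then $G_1\to E_i/G$ is injective. The sheaf $G\oplus G_1$ is
critical and locally free, hence saturated. It follows that the sum of all the
stable saturated critical subsheaves is saturated, critical and a direct sum of
stable bundles. It is invariant, so it equals $E_i$.

Since $SL(V)$ is connected, it fixes the central idempotents of $\End(E_i)$. So
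the isotypic components of $E_i$ are invariant, and there is only one of them:
$E_i=E'\otimes W$, with $E'$ stable and $W$ a vector space. Since $SL(V)$ is
simply connected, its action on $\End(E_i)=\End(W)$ comes from a representation
on $W$. The space $B_i=H^0(E_i(d_i))$ is an equivariant $\End(W)$-module. So
$B_i=C\otimes W$ as representations, with $\dim C=h^0(E'(d_i))$.

The bundle $E'(d_i)$ is globally generated, and it has positive slope by Lemma
\ref{numeri}. Hence $\dim C>1$. A tensor product of two $SL(V)$-representations
of dimension $>1$ is reducible. As $B_i$ is irreducible, $\dim W=1$, and $E_i$
is stable.

For the last statement we choose $d_0=-m$, $e_1=m$ and
$e_{j+1}=\lambda_j-\lambda_{j+1}+1$ for $1\leq j\leq n$, where
$\lambda_{n+1}=0$. By Pieri's formula the map in the statement is unique up to
a scalar, so it is the dual of $F_1\to F_0$. Its cokernel is $E_2^\vee$, which
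is stable. \fine

\end{document}
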